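\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bL{\mathbb{L}}
\newcommand\bH{\mathbb{H}}
\newcommand\fR{\mathbf{R}}
\newcommand\cK{\mathcal{K}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[An energy proof for degenerate equations]
{An energy proof of the second order derivative estimates for degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K65, 35B65, 35K15}
\keywords{Time degenerate parabolic equations, maximal $L_p$-regularity, energy method}

\begin{abstract}
For the equation
$$
u_t=a^{ij}(t)u_{x^ix^j}+f,\quad u(0,\cdot)=u_0,\qquad (a^{ij}(t))\geq\delta(t)I\geq0,
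$$
I.~Kim and K.-H.~Kim proved that, for $1<p<\infty$,
$$
\int_0^T\|u_{xx}\|_{L_p}^p\,\delta\,dt\leq N(d,p)\left(\int_0^T\|f\|_{L_p}^p\,\delta^{1-p}\,dt+\|u_0\|^p_{B_p^{2-2/p}}\right).
$$
We give a short proof. We write the usual $L_p$ energy inequality for $e^{r\Delta}u_{x^ix^j}$ and integrate it over $r>0$. No stochastic process, singular integral or elliptic regularization is used, and the maximal regularity of the heat equation is not assumed. We also obtain their unweighted estimate for $f=0$, with one hypothesis fewer.
\end{abstract}

\maketitle

\section{Introduction}

Equations with a nonnegative characteristic form are a classical subject; see \cite{OR}. Their solutions need not be smoother than the data, as the equation $u_t=f$ shows. Kim and Kim \cite{KK} measured the smoothing that survives in the problem
\begin{equation}\label{main eqn}
u_t=a^{ij}(t)u_{x^ix^j}+f\quad\text{in }(0,T)\times\fR^d,\qquad u(0,\cdot)=u_0,
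\end{equation}
when $(a^{ij}(t))\geq\delta(t)I$ and $\delta\geq0$ may vanish on any measurable set. Their first theorem bounds $u_{xx}$ in $L_p$ with respect to $\delta(t)\,dx\,dt$, with a constant that does not involve the coefficients. Their second theorem removes the weight when $f=0$, under a condition on $\delta$ near $t=0$.

The proof of the weighted estimate in \cite{KK} starts from the maximal $L_p$-regularity of the heat equation, which is quoted. This is transferred to uniformly elliptic $a^{ij}(t)$ by means of It\^o integrals and two independent Wiener processes, following Krylov \cite{Kr}. A change of time then treats $\delta\geq\varepsilon$, and a passage to the limit treats $\delta\geq0$. The later papers \cite{KK2,K,KK3} cover unbounded coefficients and, among them, stochastic equations and mixed norms with Muckenhoupt weights. They too work with stochastic representations. Krylov and Priola \cite{KP} carry out the transfer with Poisson processes, starting from the estimate for the one-dimensional heat equation.

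In this article all of these steps, including the estimate for the heat equation, are replaced by one computation. Let $p\geq2$, $u_0=0$ and $f=\delta g$, and put $w=e^{r\Delta}u_{x^ix^j}$ and $G=e^{r\Delta}g$. For each $r>0$, testing the equation for $w$ with $|w|^{p-2}w$ gives
\begin{equation}\label{key}
\int_0^T\!\!\int_{\fR^d}|w|^{p-2}|\nabla w|^2\,\delta\,dx\,dt\leq\int_0^T\!\!\int_{\fR^d}|w|^{p-2}|\nabla G|^2\,\delta\,dx\,dt.
\end{equation}
Now integrate in $r$. The left side becomes exactly a multiple of $\iint|u_{x^ix^j}|^p\delta\,dx\,dt$. The right side is controlled by the convexity of $|z|^p$ on $\fR^2$, and the estimate follows. We never divide by $\delta$ in this computation, so its zeros need no attention. The case $p<2$ follows by duality. Initial data are handled, in both theorems, by a direct comparison with the heat semigroup.

The ingredients have a history. Identity \eqref{diss1} below is the heat version of the identity in Stein's proof of the Littlewood--Paley inequality \cite[Chapter IV, \S2]{St}. Differentiating a convex function of two heat extensions is the basic device of the Bellman function method \cite{PV}, and \eqref{diss2} is an easy relative of the paraproduct estimates proved that way in \cite{KS}. Lemma \ref{lem besov} is the standard easy half of the description of Besov spaces by the heat semigroup \cite[\S2.12.2]{Tr}. Our contribution is to combine these with \eqref{key}. For the heat equation itself, another short proof, by blow-up and the Fefferman--Stein theorem, is in \cite{LR}. Quantitative maximal regularity for time-independent generators of real contraction semigroups is the subject of the recent preprint \cite{EGH}, and we claim no priority for the time-independent case.

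Section 2 states the two results, Theorems \ref{thm 1} and \ref{thm 2}. Their proofs occupy Sections 3 and 4. The following notation is used throughout.

\begin{itemize}
\item Functions are real-valued, and repeated indices are summed. We write $D_{ij}u=u_{x^ix^j}$, and $u_{xx}$ is the Hessian in $x$.
\item $\cS$ is the Schwartz space on $\fR^d$, $\|\cdot\|_p$ is the norm of $L_p=L_p(\fR^d)$, and $(\cdot,\cdot)$ is the pairing in $x$.
\item $p\in(1,\infty)$, $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$.
\item $N(\cdots)$ is a constant determined by the listed quantities.
\end{itemize}

\section{Setting and main results}

Fix $T\in(0,\infty)$.

\begin{assumption}\label{as 1}
The functions $a^{ij}$ and $\delta$ are measurable on $(0,T)$, and for some $M$,
$$
|a^{ij}(t)|\leq M,\qquad a^{kl}(t)\xi^k\xi^l\geq\delta(t)|\xi|^2\geq0\quad\text{for all }t,\xi.
$$
\end{assumption}

Symmetrizing $A=(a^{ij})$ does not change the equation, so we take $A$ symmetric. Set
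$$
L(t)=a^{kl}(t)D_{kl},\qquad \tau(t)=\int_0^t\delta(s)\,ds.
$$
For $n\in\fR$, the space $H_p^n$ has the norm $\|(1-\Delta)^{n/2}v\|_p$. As in \cite{KK}, let
$$
\bH_p^n(T)=L_p((0,T);H_p^n),\qquad \bH^n_p(T,\delta^m)=L_p((0,T),\delta^m(t)dt;H_p^n),
$$
and write $\bL_p$ for $\bH_p^0$. The weight $\delta^{1-p}$ is infinite where $\delta=0$. Thus $f\in\bH^n_p(T,\delta^{1-p})$ means that
\begin{equation}\label{fg}
f=\delta g\quad\text{with}\quad\|g\|_{\bH_p^n(T,\delta)}=\|f\|_{\bH_p^n(T,\delta^{1-p})}<\infty.
\end{equation}

Fix a smooth $\psi$ supported in $\{1/2\leq|\xi|\leq2\}$ with $\sum_{m\in\mathbb Z}\psi(2^{-m}\xi)=1$ for $\xi\neq0$. For a tempered distribution $v$, define $\hat v_m=\psi(2^{-m}\cdot)\hat v$ for $m\geq1$, and $v_0=v-\sum_{m\geq1}v_m$. The Besov space $B_p^s$ has the norm
$$
\|v\|_{B_p^s}=\|v_0\|_p+\Big(\sum_{m\geq1}2^{msp}\|v_m\|_p^p\Big)^{1/p}.
$$
We use two textbook facts about it. The first is Bernstein's inequality $\|D_{ij}v_m\|_p\leq N(d)4^m\|v_m\|_p$ for $m\geq0$. The second, needed only for $n\neq0$, is that $(1-\Delta)^{n/2}$ is an isomorphism of $B_p^{s+n}$ onto $B_p^s$ \cite[Theorem 6.2.7]{BL}.

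\begin{definition}
A function $u\in C([0,T];H_p^n)$ solves \eqref{main eqn} if
\begin{equation}\label{weak}
(u(t),\varphi)=(u_0,\varphi)+\int_0^t\big[(u(s),L(s)\varphi)+(f(s),\varphi)\big]\,ds
\end{equation}
for all $t\leq T$ and $\varphi\in C_c^\infty(\fR^d)$. By density, \eqref{weak} then holds for all $\varphi\in\cS$.
\end{definition}

The first result is \cite[Theorem 2.7]{KK}, with an explicit constant in front of $f$.

\begin{theorem}\label{thm 1}
Let Assumption \ref{as 1} hold, and let $n\in\fR$, $u_0\in B_p^{n+2-2/p}$ and $f\in\bH_p^n(T,\delta^{1-p})$. Then \eqref{main eqn} has exactly one solution $u\in C([0,T];H_p^n)$. It belongs to $\bH_p^{n+2}(T,\delta)$, and for all $i,j$,
\begin{equation}\label{est 1}
\|D_{ij}u\|_{\bH_p^n(T,\delta)}\leq2(p^*-1)\|f\|_{\bH_p^n(T,\delta^{1-p})}+N(d,p)\|(1-\Delta)^{n/2}u_0\|_{B_p^{2-2/p}}.
\end{equation}
\end{theorem}

\begin{remark}
The last norm in \eqref{est 1} is an equivalent norm on $B_p^{n+2-2/p}$. It is the one produced by the reduction to $n=0$, both here and in \cite{KK}. If the dyadic norm is used instead, the constant in front of it must also depend on $n$. Indeed, take $p=2$, $A=I$, $\delta=1$, $f=0$ and $\hat u_0\neq0$ supported in $\{1/2\leq|\xi|\leq1\}$. Then $\|u_0\|_{B_2^s}=\|u_0\|_2$ for every $s$, while the left side of \eqref{est 1} tends to infinity with $n$.
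\end{remark}

The unweighted estimate requires some diffusion near $t=0$.

\begin{assumption}\label{as 2}
(i) $\tau(t)>0$ for every $t>0$.

(ii) There are $t_0\in(0,T)$ and $\beta,N_0>0$ such that
$$
\big|\{t\in[0,t_0]:h\leq\tau(t)<4h\}\big|\leq N_0h^{1/\beta}\quad\text{for all }h>0.
$$
\end{assumption}

\begin{theorem}\label{thm 2}
Let Assumptions \ref{as 1} and \ref{as 2} hold, and let $f=0$ and $u_0\in B_p^{2-2/(\beta p)}$. Then \eqref{main eqn} has exactly one solution $u\in C([0,T];L_p)$. It belongs to $\bH_p^2(T)$, and
$$
\|u_{xx}\|_{\bL_p(T)}\leq N(d,p,T,N_0,\beta,\tau(t_0))\,\|u_0\|_{B_p^{2-2/(\beta p)}}.
$$
\end{theorem}

This is \cite[Theorem 2.14]{KK} without the hypothesis $|a^{ij}|\leq\bar N_0\delta$ imposed there.

\section{Proof of Theorem \ref{thm 1}}

For a symmetric matrix $Q\geq0$, let $\Gamma_Q$ be the operator with symbol $\exp(-Q^{kl}\xi^k\xi^l)$. It is convolution with an even probability measure: in an eigenbasis of $Q$, this measure is a product of centered Gaussians and unit masses at $0$. Hence $\Gamma_Q$ is symmetric, commutes with derivatives, and is a contraction on $L_p$. Moreover, $\Gamma_{Q+R}=\Gamma_Q\Gamma_R$. Put
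$$
P_r=\Gamma_{rI}=e^{r\Delta},\qquad U(t,s)=\Gamma_{\int_s^tA(\rho)d\rho}\quad(s\leq t).
$$
We first recall Duhamel's formula.

\begin{lemma}\label{lem duhamel}
If $u_0\in L_p$ and $f\in L_1((0,T);L_p)$, then the only solution of \eqref{main eqn} in $C([0,T];L_p)$ is
\begin{equation}\label{duhamel}
u(t)=U(t,0)u_0+\int_0^tU(t,s)f(s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in\cS$, the Fourier transform shows that
$$
U(t,s)\varphi-\varphi=\int_s^tU(\rho,s)L(\rho)\varphi\,d\rho=\int_s^tL(\rho)U(t,\rho)\varphi\,d\rho.
$$
By density, $U$ is strongly continuous on $L_p$, so \eqref{duhamel} is continuous in $t$. Pairing \eqref{duhamel} with $\varphi$ and using the first equality and Fubini's theorem gives \eqref{weak}.

If $u$ is a solution with zero data and $r>0$, then $P_ru(t)=\int_0^tL(s)P_ru(s)\,ds$ in $L_p$. By the second equality, the absolutely continuous function $s\mapsto(P_ru(s),U(t,s)\varphi)$ has derivative zero. Thus $P_ru(t)=0$, and $r\downarrow0$ gives $u(t)=0$.
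\end{proof}

The next lemma computes the integrals in $r$ of the two sides of \eqref{key}.

\begin{lemma}\label{lem diss}
Let $p\geq2$ and $v,h\in\cS$. Then
\begin{align}
p(p-1)\int_0^\infty\!\!\int_{\fR^d}|P_rv|^{p-2}|\nabla P_rv|^2\,dx\,dr&=\int_{\fR^d}|v|^p\,dx,\label{diss1}\\
p\int_0^\infty\!\!\int_{\fR^d}|P_rv|^{p-2}|\nabla P_rh|^2\,dx\,dr&\leq\int_{\fR^d}(v^2+h^2)^{p/2}\,dx.\label{diss2}
\end{align}
\end{lemma}

\begin{proof}
Let $V$ be either $v$ or the pair $(v,h)$, and let $W=P_rV$. The function $\Phi(z)=|z|^p$ is $C^2$, and $\|W\|_p\to0$ as $r\to\infty$. Since $W_r=\Delta W$, an integration by parts gives
$$
\int_{\fR^d}\Phi(V)\,dx=-\int_0^\infty\frac{d}{dr}\int_{\fR^d}\Phi(W)\,dx\,dr=\int_0^\infty\!\!\int_{\fR^d}\Phi''(W)W_{x^k}\cdot W_{x^k}\,dx\,dr.
$$
For $V=v$ this is \eqref{diss1}. For $V=(v,h)$ it implies \eqref{diss2}, because for $z\neq0$,
$$
\Phi''(z)\zeta\cdot\zeta=p|z|^{p-2}|\zeta|^2+p(p-2)|z|^{p-4}(z\cdot\zeta)^2\geq p|z_1|^{p-2}\zeta_2^2,
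$$
and the inequality between the outer terms extends to $z=0$ by continuity.
\end{proof}

Here is the main estimate.

\begin{lemma}\label{lem main}
For $g\in\bL_p(T,\delta)$, put $\cK g(t)=\int_0^tU(t,s)g(s)\delta(s)\,ds$. Then
$$
\|D_{ij}\cK g\|_{\bL_p(T,\delta)}\leq2(p^*-1)\|g\|_{\bL_p(T,\delta)}.
$$
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $\bL_p(T,\delta)$, and let $v=D_{ij}\cK g$. Call $g$ \emph{simple} if it is a finite sum of functions $1_E(t)\varphi(x)$ with $E$ measurable and $\varphi\in\cS$. For such $g$, the functions $v(t)$ form a bounded subset of $\cS$, which justifies the computations in Steps 1 and 2.

\smallskip
\textbf{Step 1.} Let $g$ be simple and $p\geq2$. For fixed $r>0$, the functions $w=P_rv$ and $G=P_rg$ satisfy
$$
w_t=a^{kl}w_{x^kx^l}+\delta G_{x^ix^j},\qquad w(0)=0.
$$
Multiply by $|w|^{p-2}w$ and integrate by parts:
\begin{align*}
0\leq\frac{\|w(T)\|_p^p}{p(p-1)}&=-\int_0^T\!\!\int_{\fR^d}|w|^{p-2}\big(a^{kl}w_{x^k}w_{x^l}+\delta w_{x^i}G_{x^j}\big)\,dx\,dt\\
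&\leq\frac12\int_0^T\!\!\int_{\fR^d}|w|^{p-2}\big(|\nabla G|^2-|\nabla w|^2\big)\,\delta\,dx\,dt.
\end{align*}
This is \eqref{key}. Multiply \eqref{key} by $p(p-1)$ and integrate over $r\in(0,\infty)$. For each $t$, apply Lemma \ref{lem diss} to $v(t)$ and $h=\lambda g(t)$, where $\lambda>0$. With the triangle inequality in $L_{p/2}$, we obtain
$$
\|v\|^p\leq\frac{p-1}{\lambda^2}\int_0^T\!\!\int_{\fR^d}(v^2+\lambda^2g^2)^{p/2}\,\delta\,dx\,dt\leq\frac{p-1}{\lambda^2}\big(\|v\|^2+\lambda^2\|g\|^2\big)^{p/2}.
$$
We may assume $\|v\|>0$, and then $\|g\|>0$. The choice $\lambda^2=2\|v\|^2/(p\|g\|^2)$ yields
$$
\|v\|^2\leq\frac{p(p-1)}2\Big(1+\frac2p\Big)^{p/2}\|g\|^2\leq e(p-1)^2\|g\|^2\leq4(p-1)^2\|g\|^2.
$$

\textbf{Step 2.} Let $g$ and $h$ be simple and $p<2$. Put $\tilde h(t)=h(T-t)$, and let $\tilde\cK$ be the operator built from $A(T-t)$ and $\delta(T-t)$. Since $D_{ij}U(t,s)$ is symmetric,
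\begin{align*}
\int_0^T(v(t),h(t))\,\delta(t)\,dt&=\int_0^T\Big(g(s),\int_s^TD_{ij}U(t,s)h(t)\delta(t)\,dt\Big)\delta(s)\,ds\\
&=\int_0^T\big(g(s),(D_{ij}\tilde\cK\tilde h)(T-s)\big)\,\delta(s)\,ds.
\end{align*}
By H\"older's inequality and Step 1 for $\tilde\cK$ and $p'>2$, this is at most $2(p'-1)\|g\|\,\|h\|_{\bL_{p'}(T,\delta)}$. Simple functions are dense in $\bL_{p'}(T,\delta)$, so $\|v\|\leq2(p'-1)\|g\|$.

\smallskip
\textbf{Step 3.} For general $g$, take simple $g_m\to g$ in $\bL_p(T,\delta)$. H\"older's inequality gives $\sup_t\|\cK(g_m-g)(t)\|_p\leq\tau(T)^{1/p'}\|g_m-g\|\to0$. By Steps 1 and 2, $D_{ij}\cK g_m$ converges in $\bL_p(T,\delta)$. Its limit is therefore $D_{ij}\cK g$, and the estimate passes to the limit.
\end{proof}

It remains to treat the initial data.

\begin{lemma}\label{lem besov}
Let $\theta\in(0,1)$ and $v\in B_p^{2-2\theta}$. Then $v\in L_p$ and
$$
\int_0^\infty\|D_{ij}P_rv\|_p^p\,r^{\theta p-1}\,dr\leq N(d,p,\theta)\|v\|_{B_p^{2-2\theta}}^p.
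$$
\end{lemma}

\begin{proof}
Put $b_m=4^{m(1-\theta)}\|v_m\|_p$ for $m\geq0$, so that $\sum b_m^p\leq\|v\|^p_{B_p^{2-2\theta}}$. As $\theta<1$, the series $\sum v_m$ converges in $L_p$. The kernel of $D_{ij}P_r$ has $L_1$ norm at most $N(d)/r$. Together with Bernstein's inequality, this gives $\|D_{ij}P_rv_m\|_p\leq N\min\{4^m,r^{-1}\}\|v_m\|_p$. Hence
$$
r^\theta\|D_{ij}P_rv\|_p\leq N\sum_{m\geq0}\kappa(4^mr)\,b_m,\qquad\kappa(y)=\min\{y^\theta,y^{\theta-1}\}.
$$
Since $\sum_m\kappa(4^mr)\leq N(\theta)$, H\"older's inequality bounds the $p$-th power of the right side by $N\sum_m\kappa(4^mr)b_m^p$. Integrate against $dr/r$ and use $\int_0^\infty\kappa(y)\,dy/y<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
The operator $(1-\Delta)^{n/2}$ commutes with the equation, so we may take $n=0$. Write $f=\delta g$ as in \eqref{fg}. Then $f\in L_1((0,T);L_p)$, and $u_0\in L_p$ by Lemma \ref{lem besov}. By Lemma \ref{lem duhamel}, the unique solution is $u(t)=U(t,0)u_0+\cK g(t)$. Lemma \ref{lem main} bounds the second term.

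For the first term, put $F(r)=\|D_{ij}P_ru_0\|_p$. The matrix $Q=\int_0^t(A-\delta I)\,ds$ is nonnegative and $U(t,0)=\Gamma_QP_{\tau(t)}$. Therefore
\begin{equation}\label{compare}
\|D_{ij}U(t,0)u_0\|_p\leq F(\tau(t))\quad\text{whenever }\tau(t)>0.
\end{equation}
On the interval where $\tau=0$ we have $\delta=0$ a.e. Since $\tau$ is nondecreasing and absolutely continuous, we may substitute $r=\tau(t)$. Lemma \ref{lem besov} with $\theta=1/p$ then gives
$$
\int_0^T\|D_{ij}U(t,0)u_0\|_p^p\,\delta(t)\,dt\leq\int_0^{\tau(T)}F(r)^p\,dr\leq N(d,p)\|u_0\|^p_{B_p^{2-2/p}}.
$$
This proves \eqref{est 1}. Finally, $u\in\bH_p^2(T,\delta)$ because $\|u(t)\|_{H_p^2}\leq\|u(t)\|_p+\|\Delta u(t)\|_p$.
\end{proof}

\begin{remark}
The bound $M$ was used in this section only to know that $a^{ij}\in L_1(0,T)$. Theorem \ref{thm 1} thus holds, with the same proof, for integrable coefficients, which are the ones considered in \cite{KK2}.
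\end{remark}

\section{Proof of Theorem \ref{thm 2}}

\textbf{Step 1.} We show that
\begin{equation}\label{power}
t\leq K\tau(t)^{1/\beta}\quad\text{on }(0,T],\qquad K=\max\Big\{\frac{N_0}{1-4^{-1/\beta}},\ \frac{T}{\tau(t_0)^{1/\beta}}\Big\}.
\end{equation}
For $t\geq t_0$ this follows from $\tau(t)\geq\tau(t_0)$. For $t<t_0$, put $h=\tau(t)$. Every $s\in(0,t]$ has $0<\tau(s)\leq h$, so $4^{-m}h\leq\tau(s)<4^{1-m}h$ for some integer $m\geq0$. Assumption \ref{as 2}(ii) now gives $t\leq N_0\sum_{m\geq0}(4^{-m}h)^{1/\beta}$, which proves \eqref{power}.

Since $\tau(t)\leq Mt$, letting $t\downarrow0$ in \eqref{power} shows that $\beta\geq1$. In particular, $\theta:=1/(\beta p)\in(0,1)$.

\smallskip
\textbf{Step 2.} By Lemmas \ref{lem besov} and \ref{lem duhamel}, $u_0\in L_p$ and the unique solution is $u(t)=U(t,0)u_0$. The function $F(r)=\|D_{ij}P_ru_0\|_p$ is nonincreasing, because $P_r$ is a contraction semigroup. Hence \eqref{compare}, \eqref{power} and Lemma \ref{lem besov} give
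\begin{align*}
\int_0^T\|D_{ij}u(t)\|_p^p\,dt&\leq\int_0^\infty F\big((t/K)^\beta\big)^p\,dt=\frac K\beta\int_0^\infty F(r)^p\,r^{1/\beta-1}\,dr\\
&\leq K\,N(d,p,\beta)\|u_0\|^p_{B_p^{2-2/(\beta p)}}.
\end{align*}
Summing over $i,j$ yields the estimate. Together with $\|u(t)\|_p\leq\|u_0\|_p$, it shows that $u\in\bH_p^2(T)$. \qed

\end{document}
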